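\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pnorm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Multiplier $U$-processes by one coupling]{Multiplier $U$-processes: a short proof by one coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

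\begin{abstract}
Han's multiplier inequality bounds the expected supremum of a degenerate multiplier $U$-process of order $m$ by that of the decoupled symmetrized $U$-process. We derive it from a single conditional expectation, without using decoupling theorems, symmetrization inequalities or order statistics. The proof lowers the constant from $2^{2m}\prod_{k=2}^m(k^k-1)$ to $m^m(1-2^{-m})^{-m}\leq 2m^m$. An example shows that no constant below $m^m$ is possible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Consider an i.i.d.\ sample $X=(X_1,\ldots,X_n)$ from a law $P$ on $(\mathcal{X},\mathcal{A})$, and a real random vector $\xi=(\xi_1,\ldots,\xi_n)$ independent of $X$. The multiplier $U$-process of order $m$, indexed by a class $\F$ of kernels, is
\begin{align}\label{def:S}
f\mapsto S_\xi(f)\equiv\sum_{\substack{1\leq i_1,\ldots,i_m\leq n\\ \text{distinct}}}\xi_{i_1}\cdots\xi_{i_m}f(X_{i_1},\ldots,X_{i_m}).
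\end{align}
For $m=1$, inequalities that compare \eqref{def:S} with a Rademacher process are a classical tool, cf.\ \cite{GZ84}, \cite[Chapter 10]{LT91} and \cite[Section 2.9]{vdVW96}, and a sharp non-asymptotic version is due to Han and Wellner \cite{HW19}. For general $m$ and degenerate kernels, Han \cite[Theorem 2.2]{Han22} bounded \eqref{def:S} in terms of the decoupled symmetrized processes
\begin{align}\label{def:D}
f\mapsto D_{\ell_1,\ldots,\ell_m}(f)\equiv\sum_{i_1=1}^{\ell_1}\cdots\sum_{i_m=1}^{\ell_m}\epsilon_{i_1}^{(1)}\cdots\epsilon_{i_m}^{(m)}f\big(X_{i_1}^{(1)},\ldots,X_{i_m}^{(m)}\big),
\end{align}
and applied the bound to the bootstrap and to $M$-estimation. The proof in \cite{Han22} has three stages:
\begin{enumerate}
\item[(P1)] (\emph{Decoupling}). The general decoupling theorem \cite[Theorem 3.1.1]{dlPG99} replaces the sample by $m$ independent copies.
\item[(P2)] (\emph{Symmetrization}). A randomization inequality for degenerate kernels inserts $m$ Rademacher sequences, which then absorb the signs of the multipliers.
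\item[(P3)] (\emph{Rearrangement}). The $\abs{\xi_i}$ are sorted, the data are permuted to match, and an $m$-fold summation by parts is converted to an integral.
\end{enumerate}

In this note we replace all three by an exact representation of \eqref{def:S}. Picture the variables in \eqref{def:D} as an $m\times n$ array. In column $i$, choose at random a cell whose Rademacher sign equals the sign of $\xi_i$, if there is one, and overwrite its sample point with $X_i$. This does not change the law of the array. When we condition on $X$, degeneracy removes every term of \eqref{def:D} that involves a cell not overwritten. The terms that remain are those of \eqref{def:S}, with $\xi_i$ replaced by its sign. Integrating over the level sets of $\abs{\xi_i}$ restores the magnitudes, and the inequality follows by taking suprema.

Two ideas here are borrowed. The decomposition of multipliers into level sets underlies the classical multiplier inequality, cf.\ \cite{GZ84,LT91}, and (P3) is a discrete form of it. Decoupling by random selection among independent copies, followed by a conditional expectation, is the method of de la Pe\~na \cite{dlP92}; see \cite[Section 3.1]{dlPG99}. For canonical kernels the decoupling constant $m^m$ is known, cf.\ \cite[Section 5.1]{MW19}, and Ritzwoller and Syrgkanis \cite[Lemma 2.3]{RS24} give a short decoupling argument by random partitions. These results can shorten (P1), but they leave (P2) as a separate step, with $m$ successive symmetrizations and a further factor $2^m$. Our contribution is to let the Rademacher signs drive the selection. One computation then decouples, symmetrizes and accounts for the signs of the multipliers, and the resulting constant is optimal up to a factor that tends to $1$ as $m\to\infty$.

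Section \ref{sec:ineq} states the inequality, a consequence for moment conditions, and the lower bound on the constant. The proofs of the inequality and of the lower bound are in Section \ref{sec:proofs}.

\subsection{Notation}
We write $[n]\equiv\{1,\ldots,n\}$, $\bm{i}=(i_1,\ldots,i_m)$ and $\bm{t}=(t_1,\ldots,t_m)$. As in \cite{Han22}, the class $\F$ is countable, and $\pnorm{Z}{\F}\equiv\sup_{f\in\F}\abs{Z(f)}$. For $i\in[n]$ and $k\in[m]$, the variable $X_i^{(k)}$ has law $P$ and $\epsilon_i^{(k)}$ is uniform on $\{-1,1\}$. These $2mn$ variables are independent of one another and of $(X,\xi)$. Finally,
\begin{align*}
N(t)\equiv\sum_{i=1}^n\bm{1}_{\abs{\xi_i}>t},\qquad \pnorm{\xi_1}{q,1}\equiv\int_0^\infty\Prob(\abs{\xi_1}>t)^{1/q}\dd t.
\end{align*}

\section{Multiplier inequality for $U$-processes}\label{sec:ineq}

\begin{definition}
A measurable, $P^m$-integrable kernel $f:\mathcal{X}^m\to\R$ is \emph{canonical} if its $P$-integral in any one variable is zero for $P^{m-1}$-almost all values of the other variables.
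\end{definition}

The kernels of \cite{Han22}, which are symmetric, $P$-centered and $P$-degenerate of order $m-1$, are canonical. We do not need symmetry. The following is \cite[Theorem 2.2]{Han22} with a smaller constant.

\begin{theorem}\label{thm:main}
Let $\F$ be a class of canonical kernels, and let the law of $\xi$ be arbitrary. Assume that a measurable $\psi_n:\R_{\geq0}^m\to\R_{\geq0}$ satisfies
\begin{align}\label{cond:psi}
\E\pnorm{D_{\ell_1,\ldots,\ell_m}}{\F}\leq\psi_n(\ell_1,\ldots,\ell_m),\qquad \ell_1,\ldots,\ell_m\in[n].
\end{align}
Then, with $K_m\equiv m^m(1-2^{-m})^{-m}$,
\begin{align}\label{ineq:first}
\E\pnorm{S_\xi}{\F}\leq K_m\int_{\R_{\geq0}^m}\E\,\psi_n\big(N(t_1),\ldots,N(t_m)\big)\dd\bm{t}.
\end{align}
If in addition $\psi_n(\ell_1,\ldots,\ell_m)=\bar\psi_n(\ell_1\cdots\ell_m)$, where $\bar\psi_n$ is concave and non-decreasing on $\R_{\geq0}$, then
\begin{align}\label{ineq:second}
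\E\pnorm{S_\xi}{\F}\leq K_m\int_{\R_{\geq0}^m}\bar\psi_n\bigg(\sum_{\bm{i}\in[n]^m}\prod_{k=1}^m\Prob\big(\abs{\xi_{i_k}}>t_k\big)^{1/m}\bigg)\dd\bm{t}.
\end{align}
\end{theorem}

Since $(1-2^{-m})^m\geq1-m2^{-m}\geq1/2$, we have $K_m\leq2m^m$. For $m\geq2$ this is less than $4^m(m^m-1)$, and hence less than the constant $2^{2m}\prod_{k=2}^m(k^k-1)$ given in \cite{Han22}.

\begin{remark}[Repeated indices]\label{rmk:diag}
The left side of the inequality is displayed in \cite{Han22} as a sum over all of $[n]^m$. It must be read as the sum \eqref{def:S} over distinct indices. That is the sum covered by the decoupling theorem in (P1), and it is the one needed in the applications of \cite{Han22}. The two sums coincide for kernels that vanish whenever two arguments are equal.

With repeated indices and general kernels, the inequality fails for every $m\geq2$ and every constant. To see this, take $P$ uniform on $[0,1]$, $\xi_i\equiv1$, and the single symmetric canonical kernel
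\[
f(x_1,\ldots,x_m)=\prod_{k=1}^m(2x_k-1)+M\bm{1}_{x_1=\cdots=x_m},\qquad M>0.
\]
Almost surely \eqref{def:D} does not depend on $M$, so \eqref{cond:psi} holds with $\psi_n=\ell_1\cdots\ell_m$, and both integrals above equal $n^m$. The sum over all of $[n]^m$ is at least $nM-n^m$, which is unbounded in $M$.
\end{remark}

For polynomial $\psi_n$ we obtain the following bound.

\begin{corollary}\label{cor:moment}
In the setting of Theorem \ref{thm:main}, let the $\xi_i$ share one marginal law, and let \eqref{cond:psi} hold with $\psi_n=\kappa_0(\ell_1\cdots\ell_m)^{1/\gamma}$ for some $\kappa_0>0$ and $\gamma>1$. Then, with $q\equiv\max\{m,\gamma\}$,
\[
\E\pnorm{S_\xi}{\F}\leq K_m\kappa_0\pnorm{\xi_1}{q,1}^m\, n^{m/\gamma}.
\]
\end{corollary}

\begin{proof}
Put $V_k\equiv N(t_k)/n\in[0,1]$. Using first $q\geq\gamma$, and then H\"older's inequality with $q\geq m$,
\[
\E\prod_{k=1}^mV_k^{1/\gamma}\leq\E\prod_{k=1}^mV_k^{1/q}\leq\prod_{k=1}^m(\E V_k)^{1/q}=\prod_{k=1}^m\Prob(\abs{\xi_1}>t_k)^{1/q}.
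\]
Insert this in \eqref{ineq:first}.
\end{proof}

In \cite[Corollary 2.3]{Han22} the corresponding bound is deduced from \eqref{ineq:second}, with $m\gamma$ in place of $q$, and it is asked whether moments of order $m\gamma$ are necessary when $m\geq2$. Since $q<m\gamma$ in that case, they are not.

Our last statement shows that little is lost in $K_m$.

\begin{proposition}\label{prop:lower}
Fix $m\geq1$. If \eqref{ineq:first} or \eqref{ineq:second} holds in general with a constant $K$ in place of $K_m$, then $K\geq m^m$. This remains true if one allows only $\xi_i\equiv1$ and finite classes of bounded symmetric kernels.
\end{proposition}

Thus $K_m$ exceeds the best constant by a factor of at most $(1-2^{-m})^{-m}$.

\section{Proofs for Section \ref{sec:ineq}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Because $\xi$ is independent of $X$, we may prove \eqref{ineq:first} for deterministic $\xi$ and then integrate over its law. Write $\xi_i=s_i\abs{\xi_i}$ with $s_i\in\{-1,1\}$.

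Draw $J_i$ uniformly from $\{k\in[m]:\epsilon_i^{(k)}=s_i\}$, and set $J_i=0$ if this set is empty. The draws are made independently for different $i$, and independently of all sample points. Thus $J_1,\ldots,J_n$ are independent, and by symmetry each equals a given $k\in[m]$ with probability $p\equiv(1-2^{-m})/m$. Define
\[
Y_i^{(k)}\equiv\begin{cases}X_i,&J_i=k,\\ X_i^{(k)},&J_i\neq k,\end{cases}
\qquad
T_{\bm{i}}(f)\equiv\epsilon_{i_1}^{(1)}\cdots\epsilon_{i_m}^{(m)}f\big(Y_{i_1}^{(1)},\ldots,Y_{i_m}^{(m)}\big).
\]
Each $X_i$ is used at most once, so given $(\epsilon,J)$ the $Y_i^{(k)}$ are i.i.d.\ with law $P$. Hence the array $(Y_i^{(k)},\epsilon_i^{(k)})$ has the same law as $(X_i^{(k)},\epsilon_i^{(k)})$, and in particular $T_{\bm{i}}(f)$ is integrable.

For every $\bm{i}\in[n]^m$ and $f\in\F$, we claim that
\begin{align}\label{eq:key}
\E\big[T_{\bm{i}}(f)\,\big|\,X\big]=p^m\,\bm{1}_{i_1,\ldots,i_m\text{ distinct}}\;s_{i_1}\cdots s_{i_m}f(X_{i_1},\ldots,X_{i_m}).
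\end{align}
Indeed, fix $(\epsilon,J)$. If $J_{i_k}\neq k$ for some $k$, then the $k$-th argument of $f$ is $X_{i_k}^{(k)}$, which is independent of $X$ and the other arguments taken together. Integrating it out gives $0$, since $f$ is canonical. If $J_{i_k}=k$ for all $k$, then $T_{\bm{i}}(f)=s_{i_1}\cdots s_{i_m}f(X_{i_1},\ldots,X_{i_m})$. This last event is independent of $X$. It has probability $p^m$ if the indices are distinct, and is impossible otherwise. This proves \eqref{eq:key}.

Let $A(t)\equiv\{i:\abs{\xi_i}>t\}$. Since $\xi_i=s_i\int_0^\infty\bm{1}_{i\in A(t)}\dd t$ and $p^{-m}=K_m$, identity \eqref{eq:key} gives
\begin{align}\label{eq:rep}
S_\xi(f)=K_m\int_{\R_{\geq0}^m}\E\bigg[\sum_{\bm{i}\in A(t_1)\times\cdots\times A(t_m)}T_{\bm{i}}(f)\,\bigg|\,X\bigg]\dd\bm{t},
\end{align}
where the integrand is a step function of $\bm{t}$ with bounded support. The pairs $(Y_i^{(k)},\epsilon_i^{(k)})$ are i.i.d.\ and $\abs{A(t)}=N(t)$, so the inner sum, as a process in $f$, has the law of $D_{N(t_1),\ldots,N(t_m)}$. Taking the supremum over $f$ inside \eqref{eq:rep}, and then expectations, we obtain
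\[
\E\pnorm{S_\xi}{\F}\leq K_m\int_{\R_{\geq0}^m}\E\pnorm{D_{N(t_1),\ldots,N(t_m)}}{\F}\dd\bm{t}.
\]
Now \eqref{ineq:first} follows from \eqref{cond:psi}. (If some $N(t_k)=0$, the sum is empty and we use only $\psi_n\geq0$.)

For \eqref{ineq:second}, let $\xi$ be random again. By concavity, the integrand in \eqref{ineq:first} is at most $\bar\psi_n\big(\E\prod_kN(t_k)\big)$. The probability of an intersection is at most the geometric mean of the individual probabilities, so
\[
\E\prod_{k=1}^mN(t_k)=\sum_{\bm{i}\in[n]^m}\Prob\bigg(\bigcap_{k=1}^m\{\abs{\xi_{i_k}}>t_k\}\bigg)\leq\sum_{\bm{i}\in[n]^m}\prod_{k=1}^m\Prob\big(\abs{\xi_{i_k}}>t_k\big)^{1/m}.
\]
As $\bar\psi_n$ is non-decreasing, \eqref{ineq:second} follows.
\end{proof}

\begin{remark}
The theorem also holds if the sum \eqref{def:D} in the hypothesis is restricted to distinct indices. By \eqref{eq:key}, the other tuples may be dropped from \eqref{eq:rep}. The sets $A(t)$ are nested, so one relabeling of $[n]$ turns all of them into initial segments, and it preserves distinctness.
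\end{remark}

\subsection{Proof of Proposition \ref{prop:lower}}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $d>n\geq m$, let $P$ be uniform on $[d]$, and let $\xi_i\equiv1$. Take for $\F$ the canonical kernels
\[
f_B(x_1,\ldots,x_m)\equiv\prod_{k=1}^m\big(\bm{1}_B(x_k)-n/d\big),\qquad B\subset[d],\quad\abs{B}=n.
\]
Let $\Omega_d$ be the event that the $(m+1)n$ points $X_i,X_i^{(k)}$ are all different. For fixed $n$, $\Prob(\Omega_d)\to1$ as $d\to\infty$. Choosing $B=\{X_1,\ldots,X_n\}$ on $\Omega_d$ shows that
\begin{align}\label{ineq:lower}
\E\pnorm{S_\xi}{\F}\geq n(n-1)\cdots(n-m+1)(1-n/d)^m\,\Prob(\Omega_d).
\end{align}

For arbitrary $B$, let $b_k\equiv\abs{\{i\in[n]:X_i^{(k)}\in B\}}$. On $\Omega_d$ we have $\sum_kb_k\leq n$. The sum \eqref{def:D} factorizes for $f_B$, so on this event the arithmetic-geometric mean inequality gives
\[
\abs{D_{\ell_1,\ldots,\ell_m}(f_B)}\leq\prod_{k=1}^m(b_k+n^2/d)\leq(n/m+n^2/d)^m.
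\]
Off $\Omega_d$ the left side is at most $n^m$. Therefore \eqref{cond:psi} holds with
\[
\psi_n=c_d\min\{1,\ell_1\cdots\ell_m\},\qquad c_d\equiv(n/m+n^2/d)^m+n^m\Prob(\Omega_d^c).
\]
For this $\psi_n$, the integrals in \eqref{ineq:first} and \eqref{ineq:second} both equal $c_d$. Comparing with \eqref{ineq:lower} and letting $d\to\infty$, we find
\[
K\geq\frac{n(n-1)\cdots(n-m+1)}{(n/m)^m}.
\]
The right side tends to $m^m$ as $n\to\infty$.
\end{proof}

\end{document}
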